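# Pinning of the Center of Mass in the Trapped Disordered Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutzwiller simulations of the disordered Bose-Hubbard model predict that, after a trap shift, an insulating cloud drifts at a terminal velocity fed by tunneling out of its core. We treat the exact quantum dynamics in $d=2,3$ dimensions, for a cloud of radius of order $L$ and a shift of $s$ sites. We prove that a core inside the mean-field Mott lobe exchanges only $O(s^2L^{d-2})$ atoms with the edge at all times, even if the edge is superfluid. Below an $L$-independent hopping threshold we prove that the edge is pinned too. For any $\eta>0$, the center of mass moves by at most $s^3L^{d-4+\eta}$ sites up to times $\exp(L^\alpha)$, with $\alpha>0$. In this regime there is no terminal drift, although no spectral gap is assumed.

## I. Introduction

Bosons in a deep optical lattice are described by the Bose-Hubbard model [1]. In a random potential its ground state can be a superfluid, a Mott insulator or a Bose glass [2]. A common way to probe these states is to displace the cloud relative to the trap and follow its motion [3,4].

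Yan, Hui and Scarola [5] simulated this protocol in two dimensions with the time-dependent Gutzwiller ansatz. They found that an insulating core stays at rest while the edge carries the center of mass. At long times they found a drift whose velocity does not depend on the shift. They attributed it to atoms that tunnel out of the core and then run along the edge.

Less is known about the exact dynamics. In one dimension it has been computed numerically [6], and frozen density profiles have been proved for disordered hard-core bosons through the mapping to free fermions [7,8]. In higher dimensions, long-lived states under a weak force have been constructed for gapped systems [9,10]. Response theory also holds for perturbations acting inside a locally gapped region [11]. These results do not cover a trapped cloud, because the force acts on its partially filled outer shell as well.

In this work we prove two theorems about the full many-body evolution. The first establishes the motionless core of Ref. [5] for all times and limits the total flow out of it. The second is our main result: at small hopping the whole cloud is pinned for stretched-exponentially long times. We know of no earlier proof of such pinning for interacting bosons at positive density in more than one dimension.

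The static estimates are tools, and they adapt known methods. Heeney, Lis, Ryan and Ueltschi [12] proved Simon-Lieb [13] and mixing inequalities for the spin-1/2 XY model by switching dimer configurations; matchings were used for that model earlier in Ref. [14]. We apply the switching method to soft-core bosons. We combine it with a Wegner-type estimate [15] and multiscale analysis [16], which was applied to random quantum ground states in Ref. [17]. The idea of dressing a low-energy subspace to high order comes from Refs. [9,10]. The new step is to do this without a gap, using only currents through the nonresonant part of the lattice.

## II. Model

We set $\hbar$, the lattice spacing and the interaction $U$ to one, and take $0<t\le1$. On $\Lambda=\{-L,\dots,L\}^d$ with $d=2$ or $3$,

$$H=-t\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac12\sum_xn_x(n_x-1)+\sum_x\mu_xn_x,\qquad \mu_x=-\mu+\Omega|x|^2+\epsilon_x .$$

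The $\epsilon_x$ are independent and uniform on $[-\Delta,\Delta]$, and $\mathbb E$ is the disorder average. We write $\Omega=\omega/L^2$ and keep $t$, $\mu>0$, $\Delta>0$ and $\omega>\mu+\Delta+2dt$ fixed as $L$ grows. The last condition makes the cloud fit in the box. Occupations are not truncated.

The initial state $\psi_0$ is the ground state on Fock space, with energy $E$ and particle number $N$. It is almost surely unique, by Lemma 2 below. At time $\tau=0$ the trap center moves to $-se_1$. Up to a constant, the Hamiltonian becomes

$$H'=H+FD,\qquad F=2\Omega s,\qquad D=\sum_xx_1n_x .$$

Let $\langle\cdot\rangle_\tau$ be the expectation in $e^{-iH'\tau}\psi_0$, and let $X(\tau)=\langle D\rangle_\tau/N$. Conservation of $H'$ ties the displacement to the absorbed energy:

$$\mathcal E(\tau):=\langle H\rangle_\tau-E=FN\,[X(0)-X(\tau)]\ge0. \tag{1}$$

For a finite set $\Gamma\subset\mathbb Z^d$, let $H_\Gamma^v$ be the Hamiltonian restricted to $\Gamma$ plus $V=\sum v_xn_x$, where $|v|:=\max|v_x|\le2$. Its *gap* is the difference between its two lowest eigenvalues on Fock space, counted with multiplicity. The ground energy of $H+V$ is $E(v)$. Lattice distances $\|x-y\|$ are in the maximum norm. The constants $C,c>0$ may change from line to line and never depend on $L$ or $s$.

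## III. Static Properties

In any ground state $\langle b_x^\dagger[H_\Gamma^v,b_x]\rangle\ge0$, so

$$\langle n_x(n_x-1)\rangle+(\mu_x+v_x)\langle n_x\rangle\le t\sum_{y\sim x}\sqrt{\langle n_x\rangle\langle n_y\rangle}. \tag{2}$$

Evaluating this at the most occupied site gives $\langle n_x\rangle\le n_*:=\mu+\Delta+2d+3$ everywhere. It then gives $\langle n_x^2\rangle\le n_*^2$.

### A. Correlation inequalities

Let $K_\Gamma$ be $H_\Gamma^v$ minus its ground energy. When the gap is positive, define

$$G_\Gamma(x,y)=\langle b_xK_\Gamma^{-1}b_y^\dagger\rangle+\langle b_y^\dagger K_\Gamma^{-1}b_x\rangle .$$

This is symmetric, nonnegative and at most $C/\mathrm{gap}$. For $W\subset\Gamma$, let $\partial W$ be the set of sites of $W$ adjacent to $\Gamma\setminus W$. The following lemma is proved in the Appendix.

**Lemma 1.**

(a) Let $E_j$ be the lowest $j$-particle energy. The addition energies $a_j=E_j-E_{j-1}$ are nondecreasing, and the gap equals $\min_j|a_j|$.

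(b) If $W\subset\Gamma$ both have positive gap and $x\in W$, then

$$G_\Gamma(x,y)\le G_W(x,y)+t\sum_{z\in W,\ z'\in\Gamma\setminus W,\ z\sim z'}G_W(x,z)\,G_\Gamma(z',y),$$

where $G_W(x,y)=0$ for $y\notin W$.

(c) Let $W\subset\Gamma$ have gap $\gamma_W>0$ and ground state $\phi$, and let $Z\subset W$. Let $\Phi$ be a function of the world lines in an imaginary-time interval of length $T$. Suppose it depends only on the hops within $Z$ and on the initial occupations of $Z$. Let $\mathcal O$ and $\mathcal O^W$ be the operators obtained by inserting $\Phi$ in $e^{-TK_\Gamma}$ and $e^{-TK_W}$. Then, with $P=e^{-SK_\Gamma}$, on the $N$-particle sector

$$\big\|P\mathcal OP-\langle\phi|\mathcal O^W|\phi\rangle e^{-(T+2S)K_\Gamma}\big\|\le C(1+T)(N+1)\|\Phi\|_\infty\sum_{x\in Z}\Big[t\sum_{y\in\partial W}G_W(x,y)+|W|e^{-S\gamma_W}\Big].$$

The supremum $\|\Phi\|_\infty$ is taken at the particle numbers of the two systems.

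In particular, take $T=0$ and $S\to\infty$. If $\mathcal O$ is a product of one or two densities on $Z$, then any ground state of $\Gamma$ with definite particle number satisfies

$$|\langle\mathcal O\rangle_\Gamma-\langle\mathcal O\rangle_W|\le C|\Gamma|^3\sum_{x\in Z,\ y\in\partial W}t\,G_W(x,y). \tag{3}$$

**Lemma 2.**

(a) For $\delta\le1$, the probability that $H^v_\Gamma$ has gap below $\delta'$ for some $|v|\le\delta$ is at most $C|\Gamma|^3(\delta+\delta')$.

(b) Suppose $G_\Gamma$ for the potential $v+\theta$ is bounded uniformly over all constants $|\theta|<\gamma$ for which the gap is positive. Then $H_\Gamma^v$ has gap at least $\gamma$.

(c) Suppose $H_\Gamma^v$ has gap at least $\gamma$. Let $Q=\sum u_xn_x$ and $\Sigma=\sum_{\langle x,y\rangle}(u_x-u_y)^2$. Then $\operatorname{Var}Q\le C\Sigma/\gamma$. The ground energy of $H_\Gamma^v+\lambda Q$ has second derivative at least $-C\Sigma/\gamma^2$ at $\lambda=0$.

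*Proof.* (a) We may assume $\delta'\le1$. By Lemma 1(a), some addition energy of $H_\Gamma^v$ has modulus below $\delta'$. The occupation bound for $v-1$ shows that its index obeys $j\le n_*|\Gamma|$. Removing $v$ gives $|a_j|\le\delta'+2j\delta$.

Adding $\theta$ to every $\epsilon_x$ adds $\theta$ to $a_j$. Slicing the disorder cube along its diagonal direction therefore gives $\mathbb P(|a_j|\le w)\le|\Gamma|w/\Delta$. Now sum over $j$.

(b) It suffices to treat each connected component. If some $|a_j|<\gamma$, take the smallest $j$ with that value of $a_j$, and let $a_j+\theta\downarrow0$. Then $G_\Gamma(x,x)\ge|\langle\phi_j|b_x^\dagger|\phi_{j-1}\rangle|^2/(a_j+\theta)$, where $\phi_j$ is the $j$-particle ground state. This diverges, because these states are strictly positive by the Perron-Frobenius theorem.

(c) The $f$-sum rule gives $\sum_k(E^{(k)}-E^{(0)})|\langle k|Q|0\rangle|^2=\frac12\langle[Q,[H_\Gamma^v,Q]]\rangle\le C\Sigma$. Every excitation energy in the sum is at least $\gamma$. ∎

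### B. Localization at small hopping

Let $r_k=10^k$ and $m_k=(3/2)^km_0$. For $x\in\Gamma$, put $B=\{y\in\Gamma:\|y-x\|\le r_k\}$. For $0<\delta\le1$, call $x$ *$(k,\delta)$-good in $\Gamma$* if, for every $|v|\le\delta$, the gap of $H^v_B$ is at least $\delta$ and

$$2dt\sum_{y\in B,\ \|y-x\|=r_k}G_B(x,y)\le e^{-m_k}. \tag{4}$$

**Lemma 3.** There are $m_0\ge1$ and $t_0>0$, depending only on $d,\mu,\Delta$, with the following property. If $t\le t_0$, then for every deterministic $\Gamma$, a site fails to be $(k,\delta)$-good with probability at most $Cr_k^{5d}\delta+e^{-m_k/2}$.

*Proof.* Let $p_k$ be the supremum of this probability over $x$ and $\Gamma$. For $k=0$, a gap of at least $\delta+e^{-m_0}$ implies (4) once $t\le ce^{-2m_0}$. Lemma 2(a) thus gives $p_0\le C(\delta+e^{-m_0})$.

Now let $B$ be a box at scale $k+1$. Suppose its gap is at least $\delta+e^{-m_k}$ for all $|v|\le\delta$. Suppose also that no two sites more than $2r_k$ apart both fail to be $(k,\delta)$-good in $B$.

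Whenever the arguments of $G_B$ are more than $2r_k$ apart, one of them is good. Lemma 1(b) moves it by at most $2r_k$ and gains a factor $e^{-m_k}$. Starting from distance $10r_k$, this can be done four times. Hence $G_B(x,y)\le Ce^{-3m_k}$, which implies (4) at scale $k+1$ for large $m_0$.

Disjoint boxes are independent, so

$$p_{k+1}\le Cr_{k+1}^{2d}p_k^2+Cr_{k+1}^{3d}(\delta+e^{-m_k}).$$

For large $m_0$, induction gives $p_k\le2Cr_k^{3d}\delta+e^{-m_k/2}$ as long as $r_k^{5d}\delta\le1/(8C^2)$. Otherwise the claim is trivial. ∎

### C. Rigidity of the density

Assume $t\le t_0$ in this subsection. Fix a small $\kappa>0$, choose $k$ so that $\ell:=r_k\in(L^\kappa/10,L^\kappa]$, and set

$$m=m_k,\qquad \gamma=\ell^{-7d}.$$

For large $L$ we have $\ell^{1/6}\le m\le\ell/2$. We write $A\lesssim B$ if $A\le\ell^CB$ for large $L$, with an exponent depending only on $d$. In particular $\log L\lesssim1$.

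Tile $\mathbb Z^d$ by cubes of side $\ell$, and call their intersections with $\Lambda$ *cells*. A site is *$\delta$-regular* if it is $(k,\delta)$-good in every union of cells that contains it. Only boundedly many box shapes arise, so Lemma 3 also bounds the probability of irregularity, up to a constant factor.

Let $W$ be the union of the cells whose sites are all $2\gamma$-regular. Let $Y$ be the set of sites within distance $2\ell$ of $\Lambda\setminus W$. For large $L$, the following hold with probability at least $1-\exp(-\ell^{1/7})$.

1. Every site is $e^{-m/4}$-regular.
2. For each $\delta\in[L^{-d},1]$, the number of sites that are not $\delta$-regular is $\lesssim L^d\delta$.
3. Every connected component of $Y$ has diameter at most $\ell^3$.
4. $N\ge cL^d$.

Property 1 is a union bound. For property 2, split $\Lambda$ into $(2\ell+1)^d$ sublattices on which the regularity events are independent, and use the binomial tail bound at dyadic $\delta$.

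For property 3, a cell lies outside $W$ with probability at most $C\ell^{-d}$, and cells three or more steps apart are independent. A larger component would give a chain of $\ell$ distinct such cells, with consecutive cells at most six steps apart. This has probability at most $|\Lambda|C^\ell(C\ell^{-d})^{c\ell}$.

For property 4, except with probability $e^{-cL^d}$ there are $cL^d$ sites with $\mu_x\le-\mu/2$. Filling them gives $E\le-cL^d$, whereas $E\ge-CN$.

We call the intersection of these four events $\mathcal G$.

**Lemma 4.** On $\mathcal G$ we have $\operatorname{Var}_0D\lesssim L^d$. Moreover, for $L^{-d}\le\delta\le1$ and $|v|\le\delta$,

$$0\le E+\langle V\rangle_0-E(v)\lesssim L^d\delta^2. \tag{5}$$

*Proof.* Let $\|x-y\|>2\ell+1$. Apply (3) to the union of the two boxes around $x$ and $y$. Property 1 gives $|\operatorname{Cov}(n_x,n_y)|\le L^Ce^{-m}$. For closer pairs the covariance is at most $n_*^2$. Since $N$ is fixed,

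$$\operatorname{Var}_0D=-\tfrac12\sum_{x,y}(x_1-y_1)^2\operatorname{Cov}(n_x,n_y)\lesssim L^d.$$

The lower bound in (5) is variational. For the upper bound, let $\langle\cdot\rangle^v$ be a ground state of $H+V$ with definite particle number. Since $E(v)\ge E+\langle V\rangle^v$, it suffices to prove $\sum_x|\langle n_x\rangle^v-\langle n_x\rangle_0|\lesssim L^d\delta$.

Sites that are not $\delta$-regular contribute $\lesssim L^d\delta$ by property 2. Group the others by the largest $j$ such that $2^j\delta\le1$ and the site is $2^j\delta$-regular. Class $j$ has $\lesssim L^d2^j\delta$ sites.

For a site in class $j$, Eq. (3) replaces both densities by those of its box, with error $L^Ce^{-m}$. The box has gap at least $2^j\delta$ along the path $\lambda v$, $0\le\lambda\le1$. The first-order formula for $d\langle n_x\rangle/d\lambda$ then bounds the change of density by $\lesssim2^{-j}$. Summing over the $O(\log L)$ classes proves the claim. ∎

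## IV. Center of Mass Dynamics

Our first result allows any state of the edge.

**Theorem 1.** Suppose there are $r>0$ and an integer $n\ge1$ such that every $a\in[-\mu-\Delta,\,-\mu+\Delta+\omega r^2]$ satisfies

$$-n<a<1-n,\qquad 2dt\Big[\frac{n+1}{n+a}+\frac{n}{1-n-a}\Big]<1. \tag{6}$$

Let $h$ be a Lipschitz function with compact support in $\{|x|<r\}$. Then for $1\le s\le L$,

$$\mathbb E\,\sup_{\tau\ge0}\Big|\sum_xh(x/L)\big(\langle n_x\rangle_\tau-\langle n_x\rangle_0\big)\Big|\le Cs^2L^{d-2}.$$

Condition (6) is the mean-field Mott criterion. For the values $d=2$, $\mu=0.5$, $\Delta=0.3$ of Ref. [5], it holds for some $r>0$ whenever $U/t>45$.

In two dimensions, the smoothly counted number of core atoms thus never changes by more than $O(s^2)$. Taking $h$ to be $x_1$ times a cutoff shows that the core contributes $O(s^2/L)$ to the displacement. For $s\ll L$, any motion of order $s$ must therefore occur outside the core.

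Our main result shows that at small hopping no such motion occurs.

**Theorem 2.** Let $t\le t_0$, with $t_0$ from Lemma 3, and let $\eta>0$. There is an $\alpha>0$ such that, for large $L$, the following holds with probability at least $1-\exp(-L^\alpha)$. For all shifts $1\le s\le L^{2-d/2-\eta}$ and all times $0\le\tau\le\exp(L^\alpha)$,

$$0\le X(0)-X(\tau)\le s^3L^{d-4+\eta}, \tag{7}$$

$$\sum_x\big|\langle n_x\rangle_\tau-\langle n_x\rangle_0\big|\le s^2L^{3d/2-3+\eta}. \tag{8}$$

Since $|X|\le L$, the bound (7) also holds for the disorder average, up to an error $2L\exp(-L^\alpha)$.

Consider $d=2$ and a fixed shift. The displacement is then $O(FL^\eta)$, essentially the scale of linear response. The dipole moment changes by $O(L^\eta)$, which is less than a single atom would contribute by crossing the cloud.

By contrast, the two-site estimate of Ref. [5] gives a velocity of order $t^2/(UL)$. That would move the cloud by a full site in a time of order $UL/t^2$. Theorem 2 excludes such a drift and makes the mean velocity over its time window stretched-exponentially small.

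### A. Dynamics of the Mott core

*Proof of Theorem 1.* We first bound the absorbed energy. Let $s'=\lceil2s\rceil$, and let $E^{(s')}$ be the ground energy with the trap shifted by $s'$. Evaluate that Hamiltonian in the state at time $\tau$. Using (1) and $s'/s\ge2$, we get

$$\mathcal E(\tau)\le E-E^{(s')}+2\Omega s'\langle D\rangle_0+\Omega s'^2N. \tag{9}$$

Reflection symmetry gives $\mathbb E\langle D\rangle_0=0$. Translating the disorder and enlarging the box gives $\mathbb EE^{(s')}\ge\mathbb EE_{\Lambda'}$, where $E_{\Lambda'}$ is the unshifted ground energy on $\Lambda'=\{-3L,\dots,3L\}^d$.

For $|x|\ge(1-c)L$ we have $\mu_x\ge(1+c)2dt$. Iterating (2) then shows that the density in $\Lambda'$ is $O(e^{-cL})$ for $|x|\ge L$. Also $H_{\Lambda'\setminus\Lambda}\ge0$. Hence $E_{\Lambda'}\ge E-L^Ce^{-cL}$, and (9) yields

$$\mathbb E\sup_\tau\mathcal E(\tau)\le Cs^2L^{d-2}. \tag{10}$$

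Now let $W_0=\{|x|\le rL\}$. The bracket in (6) is the single-site value of $G$. By compactness, the left side of the second inequality in (6) stays below some $q<1$ under all perturbations $|v|\le2\gamma_0$, for some $\gamma_0>0$. Lemma 1(b) with single sites gives $G_{W_0}(x,y)\le Cq^{\|x-y\|}$. Lemma 2(b) then gives a gap of at least $\gamma_0$ for $|v|\le\gamma_0$.

Normalize $|h|\le1$ and take $v_x=\pm\gamma_0h(x/L)$. By (3), the densities on the support of $v$ agree with those of $W_0$ up to $L^Ce^{-cL}$. By Lemma 2(c), switching on $v$ changes $\langle V\rangle$ in $W_0$ by at most $CL^{d-2}$. Therefore

$$H+V\ge E(v)\ge E+\langle V\rangle^v\ge E+\langle V\rangle_0-CL^{d-2}.$$

Using both signs gives $|\langle V\rangle_\tau-\langle V\rangle_0|\le\mathcal E(\tau)+CL^{d-2}$. Now apply (10). ∎

### B. Splitting the force at small hopping

The rest of this section proves Theorem 2. We work on $\mathcal G$, and take $\kappa$ small in terms of $\eta$ and $d$.

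Set $u_x=Fx_1$ outside $Y$. On each component of $Y$, let $u$ be constant and equal to the value of $Fx_1$ at one of its sites. From now on $v_x=Fx_1-u_x$. By property 3,

$$|v|\le F\ell^3,\qquad|u|\le FL,\qquad|u_x-u_y|\le3F\ell^3\ \text{ for }x\sim y.$$

Let $Z$ be the set of endpoints of bonds with $u_x\ne u_y$. It lies in $W$, at distance more than $\ell$ from $\partial W$. Define

$$K=H+V-E(v)\ge0,\qquad Q=\sum_xu_xn_x,$$

so that $H'=K+Q+\text{const}$. Thus $Q$ exerts no force near the resonant cells. Our parameters are

$$S=\ell/\gamma,\qquad J=\lceil\ell^{1/8}\rceil,\qquad\rho=\ell^{13d}FL^{d/2}.$$

The allowed range of $s$ gives $L^{-1}\le\rho\le L^{-\eta/2}$.

The set $W$ is a union of cells with $2\gamma$-regular sites. For any added potential of size at most $2\gamma$ that leaves a positive gap, Lemma 1(b) gives $\max G_W\le C/\gamma+e^{-m}\max G_W$. Hence $\max G_W\le C/\gamma$, and

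$$G_W(x,y)\le C\gamma^{-1}e^{-m}\quad\text{for }\|x-y\|>\ell. \tag{11}$$

By Lemma 2(b), $W$ has gap at least $\gamma$ for every added potential of size at most $\gamma$.

Let $\phi$ be the ground state of $H_W^v$. Let $\bar Q$ be $\sum_{x\in W}u_xn_x$ minus its expectation in $\phi$. Put $K_\lambda=K_W+\lambda\bar Q$, acting on the particle sector of $\phi$.

**Lemma 5.** We have $\|\bar Q\phi\|\le\rho$. On the complex disc $|\lambda|\le1/\rho$ there is an analytic function $e(\lambda)$, real for real $\lambda$, such that

$$|e(\lambda)|\le1,\qquad\|e^{-SK_\lambda}\|\le e^{1/10},\qquad\|(K_\lambda-e(\lambda))e^{-SK_\lambda}\|\le L^Ce^{-\ell/2}.$$

*Proof.* The first claim is Lemma 2(c). For real $|\lambda|\le10/\rho$ we have $|v+\lambda u|\le\gamma$, so the gap stays at least $\gamma$. Lemma 2(c) then gives $K_\lambda\ge-C\lambda^2\gamma^{-2}F^2\ell^6L^d\ge-1/S$. Taking $\lambda=\pm10/\rho$,

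$$\pm\bar Q\le\tfrac{\rho}{10}(K_W+1/S). \tag{12}$$

For $|\lambda|\le1/\rho$ this gives $\operatorname{Re}K_\lambda\ge-1/(10S)$, which bounds the semigroup.

Suppose $\operatorname{Re}z\le\gamma/2$ and $|z|\ge1/S$. Then $\|(K_W+1/S)(K_W-z)^{-1}\|\le3$, so (12) and a Neumann series give $\|(K_\lambda-z)^{-1}\|\le5S$. By continuity from $\lambda=0$, the half-plane $\operatorname{Re}z\le\gamma/2$ contains exactly one eigenvalue $e(\lambda)$. It is simple and analytic, and $|e(\lambda)|<1/S$.

Enclose the remaining spectrum in a rectangle of size $L^C$ with left side on $\operatorname{Re}z=\gamma/2$. The contour integral gives the last bound, since $S\gamma=\ell$. ∎

### C. An almost conserved operator

Operators on $\Lambda$ now act on the $N$-particle sector. Put $P=e^{-SK}$ and $f=1-P^6$.

**Lemma 6.** There is a self-adjoint operator $I$ with

$$\|[H',I]\|\le e^{-2J},\qquad\tfrac12f-C\rho^2\le1-I\le\tfrac32f+C\rho^2 .$$

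Moreover, $\|[Q,f]\|\le C\rho$.

*Proof.* **Reduction to $W$.** Along the world lines, a difference $Q(\sigma)-Q(\sigma')$ equals the sum of $u_y-u_x$ over the intervening hops $x\to y$. It depends only on hops within $Z$, and it is bounded by $L^C$ in both $\Lambda$ and $W$.

Call $\mathcal O$ *admissible* if it is obtained by inserting a polynomial in such differences into $e^{-TK}$. We require $T\le CS$, degree at most $CJ$, and total coefficient weight at most $L^{CJ}$. Integrals over the times are allowed. Products and adjoints of admissible operators are admissible, with larger constants.

Lemma 1(c) and (11) give

$$\|P\mathcal OP-\langle\phi|\mathcal O^W|\phi\rangle e^{-(T+2S)K}\|\le L^{CJ}e^{-m}. \tag{13}$$

Applying this to $\mathcal O^\dagger\mathcal O$ yields

$$\|\mathcal OP\|\le\|\mathcal O^W\phi\|+L^{CJ}e^{-m/2}. \tag{14}$$

Since $J\log L\ll m$, these errors are smaller than $\rho^{J}$, even after multiplication by further factors $L^{CJ}$.

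**Construction.** Define

$$\mathcal A(\lambda)=e^{-S(K+\lambda Q)}e^{-S(K-\lambda Q)},\qquad\mathcal B(\lambda)=\mathcal A(\lambda)P,\qquad\mathcal Y(\lambda)=[K+\lambda Q,\mathcal B(\lambda)]-e(\lambda)\mathcal B(\lambda).$$

A subscript $j$ denotes the Taylor coefficient of $\lambda^j$, and we only use $j\le J$.

Because of the opposite signs, $\mathcal A(\lambda)$ is the insertion of $\exp\big(\lambda\int_0^S[Q(\sigma)-Q(\sigma+S)]\,d\sigma\big)$ into $e^{-2SK}$. So each $\mathcal A_j$ is admissible. So is each $\mathcal Y_j$, since

$$[K+\lambda Q,\mathcal B]=\lambda e^{-S(K+\lambda Q)}\big(2[Q,e^{-S(K-\lambda Q)}]P+e^{-S(K-\lambda Q)}[Q,P]\big)$$

and each commutator inserts one more difference.

In the system $W$ we have $\mathcal A^W=e^{-SK_\lambda}e^{-SK_{-\lambda}}$ and

$$\mathcal Y^W\phi=(K_\lambda-e(\lambda))\mathcal A^W\phi-\lambda\mathcal A^We^{-SK_W}\bar Q\phi .$$

Use Lemma 5 and $\bar Q\phi\perp\phi$. For $|\lambda|\le1/\rho$ they give $\|\mathcal A^W\phi\|\le2$ and $\|\mathcal Y^W\phi\|\le L^Ce^{-\ell/2}$. Cauchy's estimates and (14) then give

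$$\|\mathcal B_j\|\le3\rho^j,\qquad|e_j|\le\rho^j,\qquad\|\mathcal Y_jP\|\le L^{CJ}e^{-m/2}. \tag{15}$$

Let $\hat{\mathcal A}$, $\hat{\mathcal B}=\hat{\mathcal A}P$ and $\hat e$ be the sums of the coefficients through order $J$. Set $I=\hat{\mathcal B}\hat{\mathcal B}^\dagger$.

**The commutator.** Since $\hat e$ is real, $[H',I]=\Xi-\Xi^\dagger$, where

$$\Xi=\big([H',\hat{\mathcal B}]-\hat e\hat{\mathcal B}\big)\hat{\mathcal B}^\dagger=\sum_{j\le J}(\mathcal Y_jP)\hat{\mathcal A}^\dagger+\Big([Q,\mathcal B_J]-\sum_{i,j\le J,\ i+j>J}e_i\mathcal B_j\Big)\hat{\mathcal B}^\dagger .$$

We have $\|\hat{\mathcal A}\|\le L^{CJ}$ and $\|Q\|\le L^C$. With (15), this gives $\|\Xi\|\le L^{CJ}e^{-m/2}+L^C\rho^J\le\frac12e^{-2J}$.

**Comparison with $f$.** By (15), $I=P^6+\mathcal B_1P^3+P^3\mathcal B_1^\dagger+O(\rho^2)$. Stationarity gives $\langle\phi|\mathcal A_1^W|\phi\rangle=0$, so (13) gives $\|P\mathcal B_1\|\le\rho^2$. For a unit vector $\psi$ we have $\|(1-P)\psi\|^2\le\langle f\rangle$. Writing $\mathcal B_1=P\mathcal B_1+(1-P)\mathcal B_1$, we obtain

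$$|\langle I-P^6\rangle|\le6\rho\langle f\rangle^{1/2}+C\rho^2\le\tfrac12\langle f\rangle+C\rho^2 .$$

Finally, $[Q,P^3]$ is admissible. Equation (14) and Lemma 5 give $\|[Q,P^3]P\|\le2\rho$. Since $[Q,P^6]=[Q,P^3]P^3+P^3[Q,P^3]$, we get $\|[Q,f]\|\le4\rho$. ∎

### D. Long-time displacement

*Proof of Theorem 2.* Put $p=F^2L^d$. Equation (5) gives $\langle f\rangle_0\le6S\langle K\rangle_0\lesssim p$. For $\tau\le e^J$, Lemma 6 shows that $\langle I\rangle_\tau$ changes by at most $e^{-J}\le p$. Therefore

$$\langle f\rangle_\tau\lesssim p. \tag{16}$$

The state thus keeps almost all its weight at low values of $K$. We must still control the energy carried by the remainder.

Let $\bar H=H'-\langle H'\rangle_0=H-E+F(D-\langle D\rangle_0)$. Apply (5) to the potentials $2v$, $-v$ and $2Fx_1$. This gives the operator inequalities

$$H-E\le2K+w_1,\qquad K\le2(H-E)+w_1,\qquad H-E\le2\bar H+w_2, \tag{17}$$

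with $w_1\lesssim p$ and $w_2\lesssim pL^2$. In particular $K\le4\bar H+2w_2+w_1$.

Let $\psi$ be the state at time $\tau$. The norm $\|\bar H\psi\|$ is conserved, and by Lemma 4 it equals $F(\operatorname{Var}_0D)^{1/2}\lesssim p^{1/2}$. Also $\|f^2\psi\|^2\le\|f\psi\|^2\le\langle f\rangle_\tau\lesssim p$. Since $f$ commutes with $K$,

$$\langle f\psi,\bar Hf\psi\rangle=\langle f^2\psi,\bar H\psi\rangle+\langle f\psi,[Q,f]\psi\rangle\lesssim p .$$

Hence $\langle fKf\rangle_\tau\lesssim p+p^2L^2$.

For $y\ge0$ one has $y\le2(1-e^{-y})+3y(1-e^{-y})^2$. Therefore $K\le f/(3S)+3fKf$. Combining this with (16) and (17),

$$\mathcal E(\tau)\lesssim p+p^2L^2\lesssim s^4L^{2d-6}.$$

The last step uses $pL^2=4\omega^2s^2L^{d-2}\ge4\omega^2$. Dividing by $FN\ge csL^{d-2}$ gives $X(0)-X(\tau)\lesssim s^3L^{d-4}$.

For (8), apply (5) to the potential $-\delta\,\mathrm{sign}(\langle n_x\rangle_\tau-\langle n_x\rangle_0)$. This gives

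$$\delta\sum_x|\langle n_x\rangle_\tau-\langle n_x\rangle_0|\lesssim\mathcal E(\tau)+L^d\delta^2.$$

Choose $\delta=s^2L^{d/2-3}$, which lies in $[L^{-d},1]$.

Finally, take $\kappa$ so small that all the factors $\ell^C$ are below $L^\eta$, and set $\alpha=\kappa/9$. The event $\mathcal G$ does not depend on $s$, so the bounds hold for all allowed shifts at once. ∎

## V. Summary

We have bounded the exact response of a trapped, disordered Bose-Hubbard cloud to a trap shift in two and three dimensions. A Mott core stays in place at all times, so it cannot feed a sustained flow to the edge. Below a fixed hopping threshold the edge is pinned as well. The terminal drift found in Gutzwiller theory is then absent up to times stretched-exponential in the cloud size.

Both theorems concern large clouds at zero temperature, and we have not computed $t_0$. They do not test the numerical values in Ref. [5], where the cloud has a radius of about five sites and a superfluid edge. For a superfluid edge only Theorem 1 applies. The behavior at nonzero temperature, and at times beyond $\exp(L^\alpha)$, remains open.

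## Appendix: World-Line Switching

Here we prove Lemma 1, absorbing $v$ into $\mu_x$.

**Matching representation.** For a large integer $M$, let

$$A_{xy}=(1-\mu_x/M)\delta_{xy}+(t/M)\mathbf 1_{x\sim y}\ge0.$$

One time step applies $A$ to every particle and then multiplies by $\prod_x\prod_{j<n_x}(1-j/M)$. On a sector of fixed particle number, this step equals $1-H_\Gamma/M+O(M^{-2})$, so its powers converge to $e^{-\sigma H_\Gamma}$. The multiplier is the probability that the particles on each site, choosing independently among $M$ slots, choose distinct slots.

For each site, time slice and slot, introduce an *entrance* vertex and an *exit* vertex. Join them by an *empty edge* of weight 1. Join each exit at $x$ to each entrance at $y$ in the next slice, with weight $A_{yx}/M$.

Represent $b_x^\dagger$ by an extra *terminal* vertex, joined with weight $1/M$ to the entrances at $x$ in its slice. Represent $b_x$ by a terminal joined with weight 1 to the exits. Initial and final states are polynomials in these operators, and all states used below have nonnegative coefficients.

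The graph is bipartite, and its perfect matchings are the families of slot-disjoint world lines. Their total weight therefore converges to the corresponding matrix element as $M\to\infty$. Uncovered vertices act as follows.

- An uncovered entrance, averaged over slots, inserts $b_x^\dagger$.
- An uncovered exit, summed over slots, inserts $b_x$.
- Removing an initial terminal at $x$, summed over the choice of terminal, inserts $b_x$ next to the initial state. For a final terminal it inserts $b_x^\dagger$ next to the final state.

**Switching.** Superpose a matching on $\Gamma$ and a matching on $W\subset\Gamma$, each with its own terminals. Over $W$, their symmetric difference consists of alternating cycles and paths. Each end edge of a path is either a terminal edge or a hop between $W$ and $\Gamma\setminus W$. Exchanging the two matchings along a cycle preserves the product of their weights.

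We also use a *cut*. Given two edges $e,e'$ of one path, delete both and exchange the matchings on the segment between them. The product of weights loses exactly the weights of $e$ and $e'$. For each deleted edge, the outer endpoint becomes uncovered in the matching that contained it, and the inner endpoint becomes uncovered in the other matching. The cut is reversible once $e$, $e'$ and their owners are specified.

**Proof of (a).** Take $W=\Gamma$ and an interval of length $T$. By bipartiteness, a path starting at an initial terminal ends either at an initial terminal of the other matching or at a final terminal of its own. Call the second kind a *through path*. Exchanging a through path together with its terminals transfers one particle between the copies. This operation has multiplicity bounded independently of $M$ and $T$.

With $j+1$ and $j-1$ particles, the first copy must have a through path. Hence $e^{-T(E_{j+1}+E_{j-1})}\le Ce^{-2TE_j}$. Letting $T\to\infty$ gives $a_{j+1}\ge a_j$.

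Next consider a $2\times2$ minor of $e^{-TH_\Gamma}$ in the $j$-particle sector. For pairs of matchings without through paths, exchange all paths that end at final terminals. This swaps the two final configurations, so these pairs cancel between the two terms of the minor. The remaining pairs contribute at most $Ce^{-T(E_{j+1}+E_{j-1})}$.

The minors are the matrix elements of the second exterior power. So the second eigenvalue $E_j'$ in the sector satisfies $E_j+E_j'\ge E_{j+1}+E_{j-1}$, that is, $E_j'-E_j\ge a_{j+1}-a_j$. In the ground-state sector $a_j\le0\le a_{j+1}$, and the gap formula follows.

**Proof of (b).** Let $g_\Gamma(x,y;\sigma)$ be the time-ordered ground-state correlation of $b_x$ at time $\sigma$ and $b_y^\dagger$ at time $0$. Its integral over $\sigma\in\mathbb R$ is $G_\Gamma(x,y)$.

Put the respective ground states at times $\pm T$ in both systems, and insert these two operators in $\Gamma$ only. Cut the path starting at the terminal of $b_x$ at its two end edges. There are three possibilities.

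- The path ends at the terminal of $b_y^\dagger$. These pairs contribute at most $g_W(x,y;\sigma)$.
- It ends at a hop, which by bipartiteness runs from some $z'\notin W$ to some $z\in W$. These contribute at most $t\sum_{z,z'}\int g_W(x,z;\sigma-\sigma')\,g_\Gamma(z',y;\sigma')\,d\sigma'$.
- It ends at a boundary state. The factor from $W$ is then $O(e^{-(T-|\sigma|)\gamma_W})$ and the factor from $\Gamma$ is bounded.

Let $T\to\infty$ and integrate over $\sigma$.

**Proof of (c).** Use an interval of length $T+2S$. Take nonnegative unit $N$-particle vectors as the boundary states in $\Gamma$, and $\phi$ in $W$. Normalize the weights using $K_\Gamma$ and $K_W$. The matrix element to be bounded is the weighted sum, over pairs of matchings, of the difference between their two values of $\Phi$.

Mark the hops within $Z$ during the middle interval. Also mark the empty edges over $Z$ in the first slice of that interval. The marked edges in a matching determine its value of $\Phi$.

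If no path contains a marked edge, exchanging all cycles reverses the difference. These pairs therefore cancel. Otherwise, cut between a marked edge $e$ and an end edge $e'$ of its path. Each system then receives one insertion at $e$ and one at $e'$.

Sum over slots and terminals. The factor from $\Gamma$ is at most $N+1$, because $K_\Gamma\ge0$ on every sector. The factor from $W$ is a two-point function with one point at some $x\in Z$.

- If $e'$ is a hop, its other point is at some $y\in\partial W$. Integrating over the time of $e'$ gives at most $CtG_W(x,y)$.
- If $e'$ is a terminal edge, the two points are at least $S$ apart in time. Summing over the site of $e'$ gives at most $C|W|e^{-S\gamma_W}$.

The sum over marked edges contributes $C(1+T)$ per site of $Z$. This proves the bound for nonnegative vectors. Splitting complex vectors into four nonnegative parts gives the operator norm. ∎
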